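\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\sS}{\mathscr S}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\begin{document}

\title[Nonconvex Wulff shapes and disconnected crystals]{Nonconvex Wulff shapes and disconnected crystals for nonlocal perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}

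\begin{abstract}
We show that Wulff shapes of nonlocal perimeters need not be convex, even for the sum of a smooth elliptic surface tension and an interaction whose kernel is even and concave on its convex support. For perimeters of the same kind, the equilibrium crystal in a smooth uniformly convex potential can be disconnected. The examples are high dimensional and stem from a phase transition in the Loomis--Whitney inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a norm $\vphi$ on $\R^N$, the perimeter $P_\vphi(E):=\int_{\partial^*E}\vphi(\nu_E)\,d\mathcal H^{N-1}$ is minimised at fixed volume only by the homothetic copies of a convex body, the \emph{Wulff shape} \cite{FM}. Much of the theory of anisotropic and crystalline curvature flows rests on this fact. Curvature flows are now available for many nonlocal perimeters as well, through viscosity methods \cite{CMP} and through the distributional approach of Cagnetti, Morini and Reggiani \cite{CMR}. The latter authors propose to study next the anisotropic Minkowski perimeters
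\[
\Per^K_r(E):=\frac1{2r}\int_{\R^N}\osc_{w+rK}\chi_E\,dw,\qquad K\text{ a convex body}.
\]
Far less is known about the equilibrium shapes of anisotropic nonlocal energies. The first question is whether convex data still produce convex shapes.

We show that they do not. Let us call a pair $(\vphi,G)$ \emph{regular} if $\vphi$ is a norm, smooth away from the origin with $D^2(\vphi^2)>0$, and $G:\R^N\to[0,\infty)$ is even, smooth and uniformly convex. For $A>0$ we consider
\begin{equation}\label{eq:PA}
\mathcal P_A(E):=P_\vphi(E)+\int_E\int_{\R^N\setminus E}k_A(z-z')\,dz'dz,\qquad k_A:=(A-G)^+ .
\end{equation}
This functional is translation invariant, lower semicontinuous and submodular, and it is a generalised perimeter in the sense of \cite{CMP}. The kernel is concave on its compact convex support. If $|E|=1$, then
\begin{equation}\label{eq:attractive}
\mathcal P_A(E)=P_\vphi(E)+\int_E\int_E\big(G(z-z')\wedge A\big)\,dz'dz+\|k_A\|_{L^1}-A ,
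\end{equation}
so the nonlocal term is purely attractive. Accordingly, we set
\[
\mathcal P_\infty(E):=P_\vphi(E)+\int_E\int_EG(z-z')\,dz'dz .
\]

\subsection{The nonlocal Wulff problem}
For radially decreasing kernels, balls are isoperimetric by rearrangement; see \cite{FFMMM} for a quantitative statement in the fractional case and \cite{CN} for existence results with general kernels. For the anisotropic fractional perimeters of Ludwig \cite{L}, minimisers are star-shaped under a symmetry assumption on the norm \cite{K}, but to our knowledge their convexity is open in general. Chambolle, Novaga and Ruffini \cite{CNR} proved that the corresponding flow preserves convexity, and raised the problem of describing the equilibrium shapes. Our first result concerns \eqref{eq:PA}.

\begin{theorem}\label{th:wulff}
There exist $N\in\mathbb N$, a regular pair $(\vphi,G)$ on $\R^N$ and $A_0>0$ such that, for every $A\in[A_0,\infty]$, the problem
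\[
\min\{\mathcal P_A(E):\ |E|=1\}
\]
has a solution, and no solution is convex.

Moreover, let $K$ be the convex body with support function $\vphi$, and replace $P_\vphi$ by $\Per_r^K$ in $\mathcal P_A$. For all small $r>0$, the infimum over convex sets of unit volume is strictly larger than the infimum over all sets of unit volume.
\end{theorem}

Each term of $\mathcal P_\infty$ favours convexity on its own. The first does so by the Wulff theorem. The second is displacement convex in the sense of McCann \cite{Mc97}, and its first variation $2G*\chi_E$ is a uniformly convex function for every $E$.

\subsection{Crystals in a convex potential}
A well-known question of Almgren (see \cite{Mc98}) asks whether volume-constrained minimisers of $P_\vphi(E)+\int_Eg$ are convex, or at least connected, when $g$ is convex. For smooth data, convexity holds in the plane \cite{Mc98,DG}, for small volumes \cite{FiM}, and for large volumes \cite{CC,BDG}. De Philippis and Goldman \cite{DG} proved that minimisers are connected in every dimension and for every volume, if $\vphi$ is smooth and elliptic and $g$ is smooth, coercive and strictly convex. The nonlocal version of the question has been studied for fractional perimeters, mainly at small volume \cite{BNO,I}. For the perimeters \eqref{eq:PA}, even connectedness fails.

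\begin{theorem}\label{th:almgren}
There exist $N\in\mathbb N$, a regular pair $(\vphi,G)$ on $\R^N$, a smooth uniformly convex function $g:\R^N\to[0,\infty)$ and $A_0>0$ such that, for every $A\in[A_0,\infty]$, the problem
\[
\min\Big\{\mathcal P_A(E)+\int_Eg\,dz:\ |E|=1\Big\}
\]
has a solution, and every solution is the union of two sets of positive measure lying at positive distance from each other.
\end{theorem}

Thus a crystal which is held together by surface tension, by a convex confinement and by a convex self-attraction may prefer to split, although by \cite{DG} it never does so without the attraction.

\subsection{Cubes, balls and their mixtures}
The mechanism is the following. Label the coordinates of $\R^m$, $m=2^d$, by $\{0,1\}^d$. Each digit splits the coordinates into two halves, and the volume of a set is at most the product of the volumes of its two projections. The unit cube gives equality in these $d$ inequalities of Loomis--Whitney type.

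We find a convex body of essentially the same volume radius which loses only a factor $e^{d^2}$, and whose variance is smaller than that of the cube by an amount of order $m$. On the other hand, a convex body cannot gain even $m^{4/5}$ in variance unless its logarithmic loss is at least $d^{-7}$. A small gain is therefore far more expensive for a convex body than for a \emph{mixture} of a cube with a little of the round body. A weak quartic attraction selects exactly such a mixture. This is the content of Section~\ref{sec:LW}.

Stability of Loomis--Whitney type inequalities was studied in \cite{EFKY}, with constants polynomial in the dimension. Here we need constants polynomial in $d=\log_2m$. We obtain them from singular value decompositions, an idea suggested by the product test of \cite{HM}.

\subsection{From projections to perimeters}
The volume of a projection is a limit, as $r\to\infty$, of rescaled Minkowski perimeters $\Per^K_r$ with $K$ lower dimensional. In Section~\ref{sec:real} we show that such strongly nonlocal terms can be reproduced by a \emph{local} perimeter and a convex attraction in a space of higher dimension. The surface tension forces the crystal to carry long thin tails, whose cross-sections grow by Minkowski addition, and the attraction weighs these tails. We pass from densities to sets by the familiar device of solids of revolution with high dimensional fibres (see for instance \cite{AKM}). The two theorems are proved in Section~\ref{sec:proofs}.

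\subsection{Final remarks}
The dimension $N$ comes in part from a compactness argument, and we have no useful bound for it. We do not know what happens in $\R^3$. Our results settle neither Almgren's original question, where the nonlocal term is absent, nor the convexity problem for Ludwig's perimeters. They do show that a positive answer to the former must use more than the Euler--Lagrange equation. Indeed, a minimiser $E$ in Theorem~\ref{th:almgren}, with $A=\infty$, is a disconnected volume-constrained critical point of Almgren's functional for the smooth uniformly convex potential $g+2G*\chi_E$.

\section{Preliminaries}\label{sec:prel}

We refer to \cite{AFP} for $BV$ functions and sets of finite perimeter. Sets are identified up to null sets, and the \emph{support} of $E$ is that of the measure $\chi_E\,dz$. We write $\omega_k$ for the volume of the unit ball of $\R^k$.

A \emph{density} on $\R^k$ is a function $u\ge0$ with $\int u=1$ and $\int|x|^2u<\infty$. We also write $u(B):=\int_Bu$. The entropy of $u$ is $h(u):=-\int u\log u\in[-\infty,\infty)$. We use the following standard facts (see \cite{CT}).
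\begin{itemize}
\item[(H1)] The entropy obeys the chain rule and does not increase under conditioning.
\item[(H2)] If $\int(1+|x|^2)|u_j-u|\to0$, then $\limsup_jh(u_j)\le h(u)$. This is the lower semicontinuity of the relative entropy with respect to a Gaussian.
\item[(H3)] On the real line, $h(u)\le1+\log\big(2\int|s|u\,ds\big)$.
\end{itemize}
We set
\[
M(u):=\frac12\iint|x-x'|^2u(x)u(x')\,dxdx',\qquad I(u):=\iint|x-x'|^4u(x)u(x')\,dxdx' .
\]
If $u$ is \emph{centred}, that is $\int xu=0$, then
\begin{equation}\label{eq:I}
M(u)=\int|x|^2u,\qquad I(u)=2\int|x|^4u+4\Big|\int x\otimes x\,u\Big|^2+2M(u)^2 .
\end{equation}

By Pr\'ekopa's theorem \cite{P}, marginals of log-concave functions are log-concave. This implies the Gr\"unbaum-type inequality
\begin{equation}\label{eq:grunbaum}
u\big(\{|x|^2\le M(u)\}\big)\ge1/e\qquad\text{for every centred log-concave density }u .
\end{equation}
Indeed, the distribution function $\Phi$ of $|x|^2$ is continuous and log-concave, so Jensen's inequality gives $\log\Phi(M(u))\ge\int u\log\Phi(|x|^2)=\int_0^1\log s\,ds=-1$.

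For a set $S$ of coordinates we write $x=(x_S,x_{S^c})$ and define the \emph{shadow} of $u$ along $\R^S$ as
\[
\Pi_S(u):=\int_{\R^{S^c}}\esssup_{x_S}u(x_S,x_{S^c})\,dx_{S^c}.
\]
It does not increase under mollification, nor when variables in $S^c$ are integrated out.

A \emph{mixture} $\pi$ is a jointly measurable family $(u_\omega)$ of densities, indexed by a probability space, whose mean $\bar\pi:=\Ex u_\omega$ is a density. We set
\[
\Pi_S(\pi):=\Ex\,\Pi_S(u_\omega),\qquad h(\pi):=\Ex\,h(u_\omega).
\]
We denote by $[u]$ the mixture constantly equal to $u$. Convex combinations of mixtures are formed at the level of their laws, so that $\bar\pi$, $\Pi_S(\pi)$ and $h(\pi)$ are affine in $\pi$. A mixture is \emph{simple} if it is a finite combination $\sum_l\alpha_l[v_l]$, $\alpha_l>0$, of continuous compactly supported densities.

\begin{lemma}\label{lm:simple}
Let $\pi$ be a mixture such that $h(\pi)$, $\int|x|^4\bar\pi$ and the shadows $\Pi_S(\pi)$, for $S$ in a given family, are finite. Let $f$ be continuous with at most quadratic growth. Then there are simple mixtures $\pi_j$ such that
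\[
\limsup_j\Pi_S(\pi_j)\le\Pi_S(\pi),\qquad\limsup_jh(\pi_j)\le h(\pi),\qquad\int f\bar\pi_j\to\int f\bar\pi ,
\]
and the moments of $\bar\pi_j$ of order at most four converge to those of $\bar\pi$.
\end{lemma}

\begin{proof}
The mean of an integrable random vector is a convex combination of finitely many of its values. It is thus enough to treat $\pi=[u]$. We normalise $(u\wedge j)\chi_{B_j}$ and mollify it at a small scale. The resulting densities converge to $u$ in $L^1((1+|x|^4)dx)$, and their shadows exceed those of $u$ at most by the normalising factor. The claim follows from (H2).
\end{proof}

\section{The Loomis--Whitney deficit}\label{sec:LW}

In this section $d$ is a sufficiently large integer, $m:=2^d$, and $C$ denotes absolute constants. We label the coordinates of $\R^m$ by $a\in\{0,1\}^d$. Let $\sS_1$ be the family of the $2d$ sets $S_i^0:=\{a:a_i=0\}$ and $S_i^1:=\{a:a_i=1\}$, $i=1,\dots,d$. The \emph{deficit} of a mixture on $\R^m$ is
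\begin{equation}\label{eq:D}
\D(\pi):=\frac1{2d}\sum_{S\in\sS_1}\big(\Pi_S(\pi)^2-1\big)+h(\pi),
\end{equation}
with $\D(\pi):=+\infty$ if some shadow is infinite. For a density $u$ with finite shadows we also set
\[
\delta_i(u):=\Pi_{S_i^0}(u)+\Pi_{S_i^1}(u)-2+h(u),\qquad\delta(u):=\frac1d\sum_{i=1}^d\delta_i(u).
\]
Since $s^2-1\ge2(s-1)$, we have $\D(\pi)\ge\Ex\,\delta(u_\omega)$, which is nonnegative by Lemma~\ref{lm:one} below. The uniform density $u_Q$ on $Q:=[-\frac12,\frac12]^m$ satisfies $\D([u_Q])=0$ and $M(u_Q)=m/12$.

\subsection{A stability estimate}
The main result of this subsection says that a mixture with small deficit cannot be much more concentrated than the cube.

\begin{proposition}\label{pr:stab}
Let $t_*:=\frac m{12}-m^{4/5}$. For every mixture $\pi$ on $\R^m$ and every ball $B$ of radius $\sqrt{t_*}$,
\[
\bar\pi(B)\le d^3\sqrt{\D(\pi)}+m^{-1/2}.
\]
\end{proposition}

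The proof requires two lemmas. In both, norms and scalar products are those of $L^2$.

\begin{lemma}\label{lm:one}
Let $u$ be a density with finite shadows and let $1\le i\le d$. Then $u(\{|\log u|>1\})\le5\delta_i(u)$. Moreover, there is a unit vector $\chi_i$, which is the product of a nonnegative function of $x_{S_i^0}$ and a nonnegative function of $x_{S_i^1}$, such that $\|\sqrt u-\chi_i\|^2\le\delta_i(u)$.
\end{lemma}

\begin{proof}
For $b=0,1$, let $\sigma_b$ be the essential supremum of $u$ over $x_{S_i^b}$, and let $\Pi_b:=\Pi_{S_i^b}(u)$. Set $\chi_i:=\sqrt{\sigma_0\sigma_1/(\Pi_0\Pi_1)}$. By Jensen's inequality and the bound $u\le\sqrt{\sigma_0\sigma_1}$,
\begin{equation}\label{eq:one}
e^{-h(u)/2}\le\int u^{3/2}\le\sqrt{\Pi_0\Pi_1}\,\langle\sqrt u,\chi_i\rangle\le\frac{\Pi_0+\Pi_1}2 .
\end{equation}
Hence $\delta_i(u)\ge\int u\,(2\sqrt u-2-\log u)$. The bracket is nonnegative, and it is at least $1/5$ where $|\log u|\ge1$. This proves the first claim. Since $\log\Pi_b\le\Pi_b-1$, \eqref{eq:one} also gives $\langle\sqrt u,\chi_i\rangle\ge e^{-\delta_i(u)/2}$, and the second claim follows.
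\end{proof}

\begin{lemma}\label{lm:product}
If $\delta(u)\le d^{-6}$, there is a product probability density $\nu(x)=\prod_a\nu_a(x_a)$ such that
\[
\|\sqrt u-\sqrt\nu\|\le3d^{3/2}\sqrt{\delta(u)} .
\]
\end{lemma}

\begin{proof}
Set $\kappa:=\sqrt{d\,\delta(u)}$. Then $\|\sqrt u-\chi_i\|\le\kappa$ for all $i$, and $9d^2\kappa\le1$. Call \emph{cells of level $i$} the $2^i$ sets of coordinates obtained by fixing $a_1,\dots,a_i$. Starting from $f_0:=\sqrt u$, we construct functions $f_i$ which are products, over the cells of level $i$, of nonnegative unit vectors, and which satisfy $\|\sqrt u-f_i\|\le3i\kappa$. The lemma then follows with $\nu:=f_d^2$.

Given $f_i$ with $i<d$, regard it as the kernel of a Hilbert--Schmidt operator $T$ between functions of $x_{S^0_{i+1}}$ and functions of $x_{S^1_{i+1}}$. This operator is a tensor product over the cells of level $i$. Each factor has a nonnegative kernel, so its bilinear form attains its norm at a pair of nonnegative unit vectors. The operator norm is multiplicative under tensor products. Hence $T$ has a top singular pair $(\psi_0,\psi_1)$ such that $f_{i+1}:=\psi_0\otimes\psi_1$ is a product of nonnegative unit vectors over the cells of level $i+1$.

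Write $\chi_{i+1}=\psi_0'\otimes\psi_1'$ with nonnegative unit vectors, and set
\[
c_b:=\langle\psi_b,\psi_b'\rangle\in[0,1],\qquad s:=\|f_i-\chi_{i+1}\|\le(3i+1)\kappa\le3d\kappa\le\tfrac12 .
\]
The first singular value of $T$ is at most $1$. The second is at most $s$, because $\chi_{i+1}$ has rank one. Therefore
\[
1-\frac{s^2}2=\langle f_i,\chi_{i+1}\rangle\le c_0c_1+s\sqrt{(1-c_0^2)(1-c_1^2)}\le c_0c_1+s(1-c_0c_1).
\]
It follows that $\|f_{i+1}-\chi_{i+1}\|^2=2(1-c_0c_1)\le s^2/(1-s)\le(s+s^2)^2$. As $s^2\le9d^2\kappa^2\le\kappa$, we conclude that $\|\sqrt u-f_{i+1}\|\le\kappa+s+s^2\le3(i+1)\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:stab}]
By Jensen's inequality it suffices to show that $u(B)\le d^3\sqrt{\delta(u)}+m^{-1/2}$ for a single density. We may assume that $\delta(u)\le d^{-6}$ and that $B$ is centred at the origin. Let $\nu$ be given by Lemma~\ref{lm:product} and set $\e:=3d^{3/2}\sqrt{\delta(u)}\le3d^{-3/2}$. The measures that $u$ and $\nu$ give to any set differ by at most $\e$.

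\smallskip\noindent
\textbf{Step 1.} (The factors of $\nu$ are almost uniform) Where $|\log(\nu/u)|>1$ we have $\nu\le7(\sqrt\nu-\sqrt u)^2$. Hence, by Lemma~\ref{lm:one},
\begin{equation}\label{eq:flat}
\nu(\{|\log\nu|>2\})\le5\delta(u)+\e+7\e^2\le C\e .
\end{equation}
Under $\nu$ the variables $Y_a:=\log\nu_a(x_a)$ are independent, and their sum is $\log\nu$. Let $(Y_a')$ be an independent copy. The differences $Y_a-Y_a'$ are independent and symmetric, and by \eqref{eq:flat} their sum exceeds $4$ in modulus with probability at most $C\e$. By the Paley--Zygmund inequality, a sum $\sum\pm s_a$ with random signs satisfies $(\sum\pm s_a)^2\ge\frac12\sum s_a^2$ with probability at least $1/12$. Thus $\sum(Y_a-Y_a')^2>32$ has probability at most $C\e$. Fixing a suitable value $(y_a)$ of $(Y_a')$, we obtain
\[
\Big|\sum_ay_a\Big|\le2,\qquad\nu(\Omega)\ge1-C\e\ge\frac12,\qquad\text{where }\ \Omega:=\Big\{\sum_a(Y_a-y_a)^2\le32\Big\}.
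\]
Set $\gamma:=m^{-1/3}$ and $\e_a:=\nu(\{Y_a>y_a+\gamma\})$. The number of indices with $Y_a>y_a+\gamma$ is at most $32m^{2/3}$ on $\Omega$, and its variance does not exceed its mean. By Chebyshev's inequality,
\begin{equation}\label{eq:epsa}
\sum_a\e_a\le Cm^{2/3}.
\end{equation}

\smallskip\noindent
\textbf{Step 2.} (Conclusion) We claim that $\nu(B\cap\Omega)\le m^{-1/2}$. This gives $u(B)\le C\e+m^{-1/2}$ and ends the proof.

Suppose first that $y_a<-d$ for some $a$. On $B\cap\Omega$ we have $|x_a|\le\sqrt m$ and $\nu_a(x_a)\le e^{6-d}$. Hence $\nu(B\cap\Omega)\le2\sqrt m\,e^{6-d}\le m^{-1/2}$.

Otherwise set $c_a:=e^{-2y_a}\wedge(2d+1)$. Then $c_a\ge1-2y_a$, so that $\sum c_a\ge m-4$. Moreover $\nu(\{|x_a|\le s\})\le\e_a+2se^\gamma c_a^{-1/2}$ for all $s>0$. The independent variables $T_a:=x_a^2\wedge(c_a/4)$ take values in $[0,d]$ and satisfy
\[
\int T_a\,\nu=\int_0^{\sqrt{c_a}/2}2s\,\nu(\{|x_a|>s\})\,ds\ge c_a\Big(\frac{1-\e_a}4-\frac{e^\gamma}6\Big).
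\]
By \eqref{eq:epsa}, the sum $\sum T_a$ has mean at least $\frac m{12}-Cd\,m^{2/3}$. Its variance is at most $d^2m$. Since $\sum T_a\le|x|^2$, Chebyshev's inequality yields $\nu(B)\le4d^2m^{-3/5}\le m^{-1/2}$.
\end{proof}

\subsection{A round body with small deficit}

\begin{lemma}\label{lm:round}
There is a symmetric convex body $Z\subset\{|x|^2\le m/16\}$ whose uniform density $u_Z$ satisfies $\D([u_Z])\le d^2$.
\end{lemma}

\begin{proof}
Let $Z:=\{x:|x_S|\le R\text{ for all }S\in\sS_1\}$. Its projection along each $\R^S$ is a ball of volume $V:=\omega_{m/2}R^{m/2}$. By homogeneity we can choose $R$ so that $|Z|=V$. Then all the shadows of $u_Z$ equal $1$, and $\D([u_Z])=\log V$.

To bound $V$, set $R_0^2:=R^2/(1+\frac1m)$. Let $\xi,\xi'$ be independent and uniformly distributed in the ball of radius $R_0$ of $\R^{S_1^0}$. Define $x\in\R^m$ by $x_a:=\xi_a$ and $x_{\mathbf 1-a}:=\xi_a'$ for $a\in S_1^0$, where $\mathbf 1=(1,\dots,1)$. Setting $W_i(\xi):=\sum_{a\in S_1^0}(-1)^{a_i}\xi_a^2$, we have
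\[
|x_{S_i^0}|^2-|x_{S_i^1}|^2=W_i(\xi)-W_i(\xi'),\qquad|x_{S_i^0}|^2+|x_{S_i^1}|^2\le2R_0^2 .
\]
Divide $[-R_0^2,R_0^2]^d$ into $m^d$ cubes of side $2R_0^2/m$. By the Cauchy--Schwarz inequality, the vectors $W(\xi)$ and $W(\xi')$ fall in the same cube with probability at least $m^{-d}$, and in that case $x\in Z$. Therefore
\[
V=|Z|\ge m^{-d}\big(1+\tfrac1m\big)^{-m/2}V^2\ge e^{-d^2}V^2,
\]
that is, $V\le e^{d^2}$. By Stirling's formula, on $Z$ we have $|x|^2\le2R^2\le(1+o(1))\frac m{2\pi e}\le\frac m{16}$.
\end{proof}

\subsection{Two variational problems for mixtures}
We now add a weak quartic attraction. Set
\[
\eta:=m^{-3},\qquad\cA(\pi):=\D(\pi)+\eta I(\bar\pi),\qquad t_0:=\frac m{12}-2m^{4/5}.
\]
The functional $\cA$ is nonnegative and translation invariant, and
\begin{equation}\label{eq:test}
\cA([u_Q])\le\frac1m,\qquad\cA([u_Z])\le d^2+1,\qquad M(u_Z)\le\frac m{16}.
\end{equation}
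If $\bar\pi_0$ and $\bar\pi_1$ are centred, then by \eqref{eq:I} and the convexity of $\D$, for $\theta\in[0,1]$,
\begin{equation}\label{eq:convex}
\cA\big((1-\theta)\pi_0+\theta\pi_1\big)\le(1-\theta)\cA(\pi_0)+\theta\cA(\pi_1)-2\eta\,\theta(1-\theta)\big(M(\bar\pi_0)-M(\bar\pi_1)\big)^2 .
\end{equation}
The next two propositions are the counterparts for mixtures of Theorems~\ref{th:wulff} and~\ref{th:almgren}.

\begin{proposition}\label{pr:gap1}
There exist $\lambda>0$, $\beta\in\R$ and a simple mixture $\pi_*$ such that
\[
\cA(\pi_*)+\lambda M(\bar\pi_*)<\beta\le\cA(\pi)+\lambda M(\bar\pi)
\]
for every mixture $\pi$ whose mean $\bar\pi$ is log-concave.
\end{proposition}

\begin{proof}
For $t>0$ let $\rho(t):=\inf\{\cA(\pi):M(\bar\pi)=t\}$. This is finite, as one sees by dilating $Q$, and $\rho(t)-2\eta t^2$ is convex by \eqref{eq:convex}. Interpolating between $M(u_Z)$ and $m/12$ and using \eqref{eq:test}, we get $\rho(t_0)\le Cd^2m^{-1/5}$.

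If $M(\bar\pi)=t_0$, Proposition~\ref{pr:stab} gives $t_0\ge t_*\big(1-d^3\sqrt{\D(\pi)}-m^{-1/2}\big)$. Hence
\[
\rho(t_0)\ge d^{-6}m^{-2/5}>\frac1m\ge\rho\Big(\frac m{12}\Big).
\]
Let $-\lambda$ be a subgradient of $\rho$ at $t_0$. The last inequality shows that $\lambda>0$, and comparison with $t=M(u_Z)$ shows that $\lambda\le Cd^2/m$. Moreover,
\begin{equation}\label{eq:strong}
\rho(t)+\lambda t\ge\rho(t_0)+\lambda t_0+2\eta(t-t_0)^2\qquad\text{for all }t>0 .
\end{equation}
We set $\beta:=\rho(t_0)+\lambda t_0+2\eta$. The existence of $\pi_*$ follows from Lemma~\ref{lm:simple}.

Let now $\pi$ be any mixture with $\cA(\pi)+\lambda M(\bar\pi)<\beta$. We may assume that $\bar\pi$ is centred. By \eqref{eq:strong} we have $|M(\bar\pi)-t_0|<1$, and so
\[
M(\bar\pi)\le t_*,\qquad\D(\pi)\le\rho(t_0)+\lambda+2\eta\le Cd^2m^{-1/5}.
\]
Proposition~\ref{pr:stab} then gives $\bar\pi(\{|x|^2\le M(\bar\pi)\})<1/e$. By \eqref{eq:grunbaum}, $\bar\pi$ is not log-concave.
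\end{proof}

For $\lambda>0$ we introduce the convex function
\[
V_\lambda(x,t):=(|x|^2-t)^++\lambda|t|,\qquad(x,t)\in\R^m\times\R,
\]
and the functional $\cB_\lambda(\pi,t):=\cA(\pi)+\int V_\lambda(x,t)\,\bar\pi\,dx$.

\begin{proposition}\label{pr:gap2}
There exist $\lambda\in(0,1]$, $t_\pm\in\R$ and simple mixtures $\pi_\pm$ such that
\begin{equation}\label{eq:gap2}
\cA\Big(\frac{\pi_++\pi_-}2\Big)+\frac12\sum_\pm\int V_\lambda(x,t_\pm)\,\bar\pi_\pm\,dx<\beta:=\inf_{\pi,\,t}\cB_\lambda(\pi,t).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:simple} we need not require $\pi_\pm$ to be simple.

\smallskip\noindent
\textbf{Step 1.} (Choice of $\lambda$) Let $t_1:=\frac m{12}+m^{4/5}$. By Hoeffding's inequality and \eqref{eq:test},
\begin{equation}\label{eq:cube}
\cB_\lambda([u_Q],t_1)\le\lambda t_1+2/m .
\end{equation}
If $\D(\pi)\le d^{-7}$, then by Proposition~\ref{pr:stab} at least half of the mass of $\bar\pi$ lies in $\{|x|^2\ge t_*\}$. Since $t_*-t_0=m^{4/5}$, we deduce that
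\begin{equation}\label{eq:barrier}
\cB_\lambda(\pi,t)\ge d^{-7}+\lambda|t|\qquad\text{for all }\pi\text{ and all }t\le t_0 .
\end{equation}
Let $\beta_\pm(\lambda)$ be the infimum of $\cB_\lambda$ under the constraint $\pm(t-t_0)\ge0$. These functions are finite and concave, hence continuous, on $(0,\infty)$. For small $\lambda$ we have $\beta_+<\beta_-$, by \eqref{eq:cube} and \eqref{eq:barrier}. For $\lambda=100d^2/m$, testing with $([u_Z],m/16)$ gives
\[
\beta_-\le d^2+1+\lambda m/16<\lambda t_0\le\beta_+ .
\]
We can thus fix $\lambda\in(0,100d^2/m)$ with $\beta_+(\lambda)=\beta_-(\lambda)=\beta$. We choose $(\pi_\pm,t_\pm)$ with $\pm(t_\pm-t_0)\ge0$ and
\begin{equation}\label{eq:almost}
\cB_\lambda(\pi_\pm,t_\pm)<\beta+\eta\le\lambda t_1+3/m .
\end{equation}

\smallskip\noindent
\textbf{Step 2.} (Centring) Replace every density of $\pi_\pm$ by its Steiner symmetral in the variable $x_a$. The entropy does not change, and neither does $\Pi_S$ if $a\in S$. If $a\notin S$, then $\Pi_S$ does not increase, because rearrangement preserves order. The potential term does not increase, and neither does $I$, by the one dimensional Riesz inequality. After doing this for each $a$ in turn, we may assume that $\bar\pi_\pm$ are even, hence centred.

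\smallskip\noindent
\textbf{Step 3.} (The two variances differ) By \eqref{eq:almost}, $\D(\pi_+)\le\lambda(t_1-t_0)+3/m\le Cd^2m^{-1/5}$. Proposition~\ref{pr:stab} gives
\[
M(\bar\pi_+)\ge\frac m{12}-Cd^4m^{9/10}.
\]
By \eqref{eq:barrier} and \eqref{eq:almost}, $|t_-|\le t_1-d^{-7}/(2\lambda)$. Therefore
\[
M(\bar\pi_-)\le|t_-|+\cB_\lambda(\pi_-,t_-)\le\frac m{12}+m^{4/5}-\frac m{200d^9}+Cd^2 .
\]
Since $m=2^d$ and $d$ is large, $M(\bar\pi_+)-M(\bar\pi_-)\ge2$. By \eqref{eq:convex} and \eqref{eq:almost}, the left-hand side of \eqref{eq:gap2} is at most $\beta+\eta-2\eta<\beta$.
\end{proof}

\section{Realising the deficit by a perimeter}\label{sec:real}

From now on $d$ is fixed. A set representing the mixture $\sum_l\alpha_l[v_l]$ will cost the additional amount
\[
\Theta:=-\sum_l\alpha_l\log\alpha_l .
\]
To make this negligible we work with $n$ copies of $\R^m$, for $n$ large. Write $x=(x^1,\dots,x^n)\in\R^{nm}$, and let $u^i$ be the $i$-th marginal of a density $u$. Let $\sS=\sS_n$ be the family of the $2dn$ sets of coordinates obtained by taking the members of $\sS_1$ in each copy. Each has $\ell:=m/2$ elements. We define $\D_n$ by \eqref{eq:D}, with the sum extended to $\sS$ and the same factor $\frac1{2d}$.

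\begin{lemma}\label{lm:chain}
If $\pi=\sum\alpha_l[v_l]$ is simple, then $\D_n\big(\sum\alpha_l[v_l^{\otimes n}]\big)=n\D(\pi)$. Conversely, for every mixture $\pi$ on $\R^{nm}$ there are mixtures $\pi^1,\dots,\pi^n$ on $\R^m$, whose means are the marginals of $\bar\pi$, such that $\sum_i\D(\pi^i)\le\D_n(\pi)$.
\end{lemma}

\begin{proof}
The first assertion is immediate. For the second, let $\pi^i$ be the family of the conditional densities of $x^i$ given $\omega$ and $x^1,\dots,x^{i-1}$. By the chain rule, $h(\pi)=\sum_ih(\pi^i)$. If $S$ belongs to the $i$-th copy, integrating out $x^{i+1},\dots,x^n$ shows that $\Pi_S(\pi)\ge\Pi_S(\pi^i)$.
\end{proof}

Our sets will live in $\R^N=\R^{nm}\times\R^{\sS}\times\R^j$, with points $z=(x,\tau,y)$. We denote by $u_E(x)$ the measure of the section of $E$ at $x$. The following is the main result of the section.

\begin{theorem}\label{th:real}
Let $\J$ be a functional on $\{u\in L^1(\R^{nm}):u\ge0,\ \int u=1\}$ with values in $[0,\infty]$, lower semicontinuous in $L^1$, and such that $\J(u)\ge c\int|x|^2u$ for some $c>0$. Let $b\in\R$ satisfy
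\begin{equation}\label{eq:b}
\D_n(\pi)+\J(\bar\pi)\ge b\qquad\text{for every mixture }\pi\text{ on }\R^{nm}.
\end{equation}
Let $\pi_*=\sum_l\alpha_l[v_l]$ be a simple mixture on $\R^{nm}$ and let $\e>0$.

Then there exist $j\ge2$, a norm $\vphi$ on $\R^N$, an even, convex, coercive and Lipschitz function $H:\R^{\sS}\to[0,\infty)$, a constant $c_0$, and bounded sets $E_l\subset\R^N$ with $|E_l|=\alpha_l$, such that the energy
\[
\mathcal E(E):=P_\vphi(E)+\int_E\int_EH(\tau-\tau')\,dz'dz-c_0
\]
has the following properties.
\begin{itemize}
\item[(a)] $\mathcal E(E)+\J(u_E)\ge b-\e$ for every $E\subset\R^N$ with $|E|=1$.
\item[(b)] $\int(1+|x|^4)|u_{E_l}-\alpha_lv_l|\,dx\le\e$ for all $l$. Moreover, if $E$ is the union of translates of the sets $E_l$ in the variable $y$, with disjoint closures, then $\mathcal E(E)\le\D_n(\pi_*)+\Theta+\e$.
\end{itemize}
\end{theorem}

We first introduce the variables $\tau$, which produce the shadows, and then the variables $y$, which produce the entropy.

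\subsection{Exponential tails}
For $q\ge2$ we consider on $\R^{nm}\times\R^{\sS}$ the norm
\[
\|(x,\tau)\|:=q\min\Big\{\sum_{S\in\sS}|\tau_S|\vee|\xi^S|\ :\ x=\sum_{S\in\sS}\xi^S,\ \xi^S\in\R^S\Big\}.
\]
Let $\mathscr L_q$ be the class of positive densities $U$ such that $\log U$ is $1$-Lipschitz for this norm. We set
\[
q':=q-\frac1q,\qquad\Lambda:=\omega_\ell\int_0^\infty s^\ell e^{-s/q}ds=\omega_\ell\,\ell!\,q^{\ell+1},\qquad c_q:=2dn\Big(1+\log\frac2q\Big),
\]
and
\[
T_S^\pm(U):=\frac2{\Lambda q'}\int e^{\pm q'\tau_S}U\,dxd\tau,\qquad H_q(\tau):=\frac1{2d}\Big(\frac2{\Lambda q'}\Big)^2\sum_{S\in\sS}\cosh(q'\tau_S).
\]
With this notation we define
\begin{equation}\label{eq:Gq}
\begin{split}
\mathcal G_q(U)&:=\iint H_q(\tau-\tau')\,U(x,\tau)U(x',\tau')+h(U)-c_q-n\\
&\phantom{:}=\frac1{2d}\sum_{S\in\sS}\big(T_S^+(U)T_S^-(U)-1\big)+h(U)-c_q .
\end{split}
\end{equation}

\begin{lemma}\label{lm:lower}
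Let $U\in\mathscr L_q$, and let $\pi_U$ be the mixture of the conditional densities of $x$ given $\tau$. Then $\mathcal G_q(U)\ge\D_n(\pi_U)$.
\end{lemma}

\begin{proof}
Fix $S\in\sS$. Let $\mu(s)$ be the marginal density of $\tau_S$. Let $\sigma(s)$ be the integral of $\sup_{x_S}U$ over the remaining variables, with $\tau_S=s$ fixed. Then $\Pi_S(\pi_U)=\int\sigma\,ds$.

Increasing $\tau_S$ by $r\in\R$ and moving $x_S$ by at most $|r|$ multiplies $U$ by at least $e^{-q|r|}$. Hence
\[
\mu(s+r)\ge\omega_\ell|r|^\ell e^{-q|r|}\sigma(s).
\]
We multiply by $e^{\pm q'(s+r)}$ and integrate over $\{\pm r>0\}$. This gives $T_S^\pm(U)\ge\frac2{q'}e^{\pm q's}\sigma(s)$ for all $s$, and so
\[
\Pi_S(\pi_U)\le\frac{q'}2\int_\R\big(T_S^+e^{-q's}\big)\wedge\big(T_S^-e^{q's}\big)\,ds=\sqrt{T_S^+(U)\,T_S^-(U)} .
\]

By the chain rule, it remains to show that the marginal of $\tau$ has entropy at least $c_q$. The conditional density $p$ of $\tau_S$, given the other components of $\tau$, has a $q$-Lipschitz logarithm. If $\Phi$ is its distribution function, this implies $p\le q\,(\Phi\wedge(1-\Phi))$. Thus
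\[
h(p)\ge-\log q-\int_0^1\log\big(s\wedge(1-s)\big)ds=1+\log\frac2q ,
\]
and we conclude by (H1).
\end{proof}

\begin{lemma}\label{lm:upper}
Let $v$ be a continuous compactly supported density on $\R^{nm}$. There are exponentially decaying $U_q\in\mathscr L_q$ whose $x$-marginals converge to $v$ in $L^1((1+|x|^4)dx)$ as $q\to\infty$, and such that
\[
\limsup_{q\to\infty}\big(h(U_q)-c_q\big)\le h(v),\qquad\limsup_{q\to\infty}T_S^\pm(U_q)\le\Pi_S(v)\quad\text{for all }S\in\sS .
\]
\end{lemma}

\begin{proof}
Set $\widetilde U_q(x,\tau):=(q/2)^{2dn}\sup_\xi v(x-\xi)e^{-\|(\xi,\tau)\|}$, and let $U_q$ be its normalisation. It belongs to $\mathscr L_q$ and decays exponentially. For $r\in[0,\infty)^{\sS}$ let
\[
v^r(x):=\sup\Big\{v\Big(x-\sum_S\xi^S\Big):\ \xi^S\in\R^S,\ |\xi^S|\le r_S\Big\}.
\]
Writing $e^{-qs}=\int_s^\infty qe^{-qr}dr$ in each factor, we obtain
\begin{equation}\label{eq:sandwich}
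v(x)\prod_S\frac q2e^{-q|\tau_S|}\le\widetilde U_q(x,\tau)\le\int_{\{r_S\ge|\tau_S|\ \forall S\}}v^r(x)\prod_S\frac{q^2}2e^{-qr_S}\,dr .
\end{equation}
Let $\zeta=(\zeta_S)$ have independent components with density $se^{-s}$ on $(0,\infty)$. Integrating \eqref{eq:sandwich} in $\tau$ gives
\[
v\le\int\widetilde U_q\,d\tau\le\Ex\,v^{\zeta/q},\qquad\int q|\tau_S|\widetilde U_q\,dxd\tau\le\Ex\Big[\frac{\zeta_S}2\int v^{\zeta/q}dx\Big].
\]
The quantity $\int(1+|x|^4)(v^r-v)\,dx$ tends to zero as $r\to0$ and grows polynomially in $r$. By dominated convergence, $\int\widetilde U_q\to1$, the marginals converge as claimed, and $\limsup_q\int q|\tau_S|U_q\le1$. The bound on the entropy now follows from (H1)--(H3).

Finally, fix $S$, let $v$ be supported in $B_R$, and let $\hat r$ be obtained from $r$ by setting $r_S=0$. Then
\[
\int v^r\,dx\le\omega_\ell\big(r_S+R+|\hat r|_1\big)^\ell\,\Pi_S(v^{\hat r}).
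\]
We insert this in \eqref{eq:sandwich}, use $\int_{-r_S}^{r_S}e^{\pm q's}ds\le e^{q'r_S}/q'$, and substitute $r_S=qs$. The result is
\[
T_S^\pm(\widetilde U_q)\le\frac{q^2}{q'^2\,\ell!}\int_0^\infty e^{-s}\,\Ex\Big[\Big(s+\frac{R+|\hat\zeta|_1/q}q\Big)^\ell\,\Pi_S\big(v^{\hat\zeta/q}\big)\Big]ds .
\]
The right-hand side converges to $\Pi_S(v)$, again by dominated convergence.
\end{proof}

\subsection{Solids of revolution}

\begin{proof}[Proof of Theorem~\ref{th:real}]
Apply Lemma~\ref{lm:upper} to each $v_l$. We fix $q$ so large that the resulting densities $U_l\in\mathscr L_q$ have $x$-marginals within $\e/2$ of $v_l$ in $L^1((1+|x|^4)dx)$, and that $U_*:=\sum\alpha_lU_l$ satisfies
\begin{equation}\label{eq:fixq}
\frac1{2d}\sum_S\big(T_S^+(U_*)T_S^-(U_*)-1\big)+\sum_l\alpha_lh(U_l)-c_q\le\D_n(\pi_*)+\frac\e2 .
\end{equation}
Write $w=(x,\tau)\in\R^D$, and let $\|\cdot\|_*$ be the dual of $\|\cdot\|$. For $j\ge2$ we define a norm on $\R^D\times\R^j$ by
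\[
\vphi_j(\nu_w,\nu_y):=\big(j\|\nu_w\|_*\big)\vee\big(r_j|\nu_y|\big),\qquad r_j:=\omega_j^{-1/j}.
\]
Let $H^j$ be the largest $j$-Lipschitz function below $H_q$. It is even and convex, it satisfies $H^j\ge c'|\tau|$ with $c'>0$ independent of $j$, and it increases to $H_q$. We show that the theorem holds with $\vphi=\vphi_j$, $H=H^j$ and $c_0=j+c_q+n$, for all large $j$.

\smallskip\noindent
\textbf{Step 1.} (A lower bound for the perimeter) Let $E$ have finite perimeter and unit volume. Let $E_w\subset\R^j$ be its sections and set $U(w):=|E_w|$. Then $U\in BV(\R^D)$, and $DU$ is the projection of the measure $D_w\chi_E$. For a Borel set $\Omega\subset\R^D$, we bound $\vphi_j$ from below by its first argument on $\Omega\times\R^j$ and by its second argument elsewhere. By slicing and the isoperimetric inequality $r_jP(E_w)\ge j|E_w|^{1-1/j}$, we get
\[
P_{\vphi_j}(E)\ge j\|DU\|_*(\Omega)+j\int_{\R^D\setminus\Omega}U^{1-1/j}\,dw .
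\]
We first take $\Omega=\R^D$, and then optimise in $\Omega$. Since $j(U^{1-1/j}-U)\ge-U\log U$, this yields
\begin{equation}\label{eq:slice}
P_{\vphi_j}(E)\ge j\|DU\|_*(\R^D),\qquad P_{\vphi_j}(E)-j\ge-\int U\log U+j\big(\|DU\|_*-U^{1-1/j}dw\big)^+(\R^D).
\end{equation}

\smallskip\noindent
\textbf{Step 2.} (Proof of (a)) Suppose that (a) fails for sets $F_j$ along a sequence $j\to\infty$, and let $U^{(j)}(w):=|(F_j)_w|$. Then $P_{\vphi_j}(F_j)\le j+C$, with $C$ independent of $j$. By \eqref{eq:slice}, the functions $U^{(j)}$ are bounded in $BV(\R^D)$, hence in $L^{D/(D-1)}$. Thus their entropies are bounded from below, and so is $P_{\vphi_j}(F_j)-j$. It follows that the interaction term and $\J(u_{F_j})$ are bounded, and that
\begin{equation}\label{eq:constraint}
\big(\|DU^{(j)}\|_*-(U^{(j)})^{1-1/j}dw\big)^+(\R^D)\le C/j .
\end{equation}
After translating $F_j$ in $\tau$, we have $\int(|x|^2+|\tau|)U^{(j)}\le C$. Along a subsequence, $U^{(j)}\to U$ almost everywhere and in $L^p$ for $1\le p<D/(D-1)$, with $\int U=1$.

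By \eqref{eq:constraint}, $\|DU\|_*\le U\,dw$. Mollifying, we see that $U$ is positive and that $\log U$ is $1$-Lipschitz. The interaction term is lower semicontinuous by Fatou's lemma, and in particular $U$ has finite second moments. The entropy is lower semicontinuous along the sequence, by Fatou's lemma applied to $\frac1{p-1}U^p-U\log U\ge0$ for some $p\in(1,D/(D-1))$. We conclude that $U\in\mathscr L_q$ and
\[
\mathcal G_q(U)+\J(\bar\pi_U)\le b-\e .
\]
This contradicts Lemma~\ref{lm:lower} and \eqref{eq:b}.

\smallskip\noindent
\textbf{Step 3.} (Proof of (b)) Let $f_{l,j}:=\log(\alpha_lU_l)+s_{l,j}$ and
\[
E_l:=\big\{(w,y):\ |y|<r_j\big(1+f_{l,j}(w)/j\big)\big\},
\]
where the constant $s_{l,j}$ is chosen so that $|E_l|=\alpha_l$. These sets are bounded, and their sections have measure $(1+f_{l,j}/j)_+^j\le e^{s_{l,j}}\alpha_lU_l$. By dominated convergence, $s_{l,j}\to0$, and these measures converge to $\alpha_lU_l$ in $L^1((1+|x|^4)dw)$. This gives the first claim of (b).

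Since $\|\nabla f_{l,j}\|_*\le1$, we have $j\|\nu_w\|_*\le r_j|\nu_y|$ on $\partial^*E_l$. Hence $P_{\vphi_j}(E_l)=j\int(1+f_{l,j}/j)_+^{j-1}dw$, and
\[
P_{\vphi_j}(E_l)-j\alpha_l=-\int f_{l,j}\Big(1+\frac{f_{l,j}}j\Big)_+^{j-1}dw\ \longrightarrow\ \alpha_lh(U_l)-\alpha_l\log\alpha_l .
\]
Here the integrands are dominated by $C(1+|\log U_l|)\sqrt{U_l}$, which is integrable.

For a set $E$ as in (b) the perimeters add up. The interaction term is unaffected by translations in $y$, and is at most $(1+o(1))\frac1{2d}\sum_ST_S^+(U_*)T_S^-(U_*)$. The conclusion follows from \eqref{eq:fixq}.
\end{proof}

\section{Nonconvex and disconnected minimisers}\label{sec:proofs}

\subsection{Regularisation and density estimates}
We say that $f:\R^N\to[0,\infty)$ is \emph{$p$-doubling} if it is convex and $f(2z)\le p(1+f(z))$ for all $z$. In this case $s\frac d{ds}f(sz)\le f(2sz)\le p(1+f(sz))$, so that
\begin{equation}\label{eq:doubling}
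1+f(sz)\le s^p(1+f(z))\qquad\text{for }s\ge1 .
\end{equation}
The same inequality then holds for $f\wedge A$.

Given an even mollifier $\varrho_\theta$ supported in $B_\theta$, with $\theta\le1$, we call $f*\varrho_\theta+\theta|z|^2$ a \emph{regularisation} of $f$. It is smooth, uniformly convex, not smaller than $f$, and even if $f$ is. It converges to $f$ locally uniformly as $\theta\to0$. Since $f(2z-\xi)\le\frac12f(4z)+\frac12f(-2\xi)$, it is $p'$-doubling with $p'$ depending only on $p$ and $\sup_{B_2}f$. Likewise, every norm is a locally uniform limit of larger norms which are smooth and elliptic.

For $A\in(0,\infty]$ we set
\[
\F_A(E):=P_\vphi(E)+\int_E\int_E\big(G(z-z')\wedge A\big)\,dz'dz+\int_Eg\,dz .
\]
By \eqref{eq:attractive}, on sets of unit volume $\F_A$ differs from $\mathcal P_A+\int_Eg$ by a constant. Below, infima and minimisers are always taken among sets of unit volume.

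\begin{lemma}\label{lm:density}
Assume that $\kappa^{-1}|\cdot|\le\vphi\le\kappa|\cdot|$, that $g$ and $G$ are $p$-doubling, and that $\inf\F_\infty\le L$.
\begin{itemize}
\item[(i)] Every minimiser of $\F_A$ has compact support. If the support is connected, its diameter is at most $R=R(N,\kappa,p,L)$.
\item[(ii)] A minimiser exists if $g$ is coercive. It also exists if $g=0$, $G$ is coercive and $A$ is large enough.
\end{itemize}
\end{lemma}

\begin{proof}
Constants depend only on $N,\kappa,p,L$. Let $F$ satisfy $|F|=1-\mu\ge\frac12$ and $\F_A(F)\le L+1$. Dilating $F$ and using \eqref{eq:doubling}, we find
\begin{equation}\label{eq:dilate}
\inf\F_A\le\F_A(F)+C\mu .
\end{equation}

(i) Let $z$ be in the support of a minimiser $E$, and let $\mu(r):=|E\cap B_r(z)|$. For small $r$ we apply \eqref{eq:dilate} to $E\setminus B_r(z)$. As $g,G\ge0$, we get $P_\vphi(E)\le P_\vphi(E\setminus B_r(z))+C\mu(r)$. By the isoperimetric inequality, $\mu^{1-1/N}\le C(\mu'+\mu)$ for a.e.\ small $r$. Hence $\mu(r_0)\ge1/C$ for a constant $r_0>0$. The support is thus covered by at most $C$ balls of radius $2r_0$, and (i) follows.

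(ii) The first case follows from the direct method. In the second, let $A\ge4(L+1)$. By Markov's inequality, after translations, the sets of a minimising sequence have measure at least $3/4$ in the bounded set $\{G\le4(L+1)\}$. A subsequence converges locally to a set $F$ with $|F|=1-\mu\ge3/4$. The interaction between $F$ and the mass escaping to infinity gives $\F_A(F)+A\mu\le\inf\F_A$. By \eqref{eq:dilate}, $\mu=0$ if $A>C$, and then $F$ is a minimiser.
\end{proof}

\subsection{Nonconvex Wulff shapes}

\begin{proof}[Proof of Theorem~\ref{th:wulff}]
Here $g=0$. We divide the argument into three steps.

\smallskip\noindent
\textbf{Step 1.} (An energy gap) Let $\lambda$, $\beta$ and $\pi_*=\sum\alpha_l[v_l]$ be given by Proposition~\ref{pr:gap1}. Choose $n$ so large that
\[
n\big(\cA(\pi_*)+\lambda M(\bar\pi_*)\big)+\Theta<n\beta-3 .
\]
Define
\[
\J(u):=\lambda\int|x|^2u+\eta\sum_{i=1}^nI(u^i)\quad\text{if $u$ is log-concave},\qquad\J(u):=+\infty\quad\text{otherwise}.
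\]
This functional is lower semicontinuous, since log-concavity is preserved under $L^1$ convergence. By Lemma~\ref{lm:chain}, Pr\'ekopa's theorem and Proposition~\ref{pr:gap1}, condition \eqref{eq:b} holds with $b=n\beta$. We apply Theorem~\ref{th:real} to $\sum\alpha_l[v_l^{\otimes n}]$, with $\e<1$ small, and we set
\[
G(z):=H(\tau)+\frac\lambda2|x|^2+\eta\sum_{i=1}^n|x^i|^4 .
\]
This function is even and $p$-doubling for some $p$.

Let $E$ be convex with $|E|=1$, and translate it so that its barycentre is the origin. Then $u_E$ is log-concave and centred, so that by (a)
\[
\F_\infty(E)=c_0+\mathcal E(E)+\J(u_E)\ge c_0+n\beta-1=:L .
\]
On the other hand, if $\e$ is small enough, (b) and Lemma~\ref{lm:chain} provide a bounded set $E_*$ of unit volume with
\[
\F_\infty(E_*)\le c_0+n\big(\cA(\pi_*)+\lambda M(\bar\pi_*)\big)+\Theta+1<L-1 .
\]

\smallskip\noindent
\textbf{Step 2.} (Regular data and finite $A$) We replace $\vphi$ and $G$ by a slightly larger regular pair. The lower bound on convex sets persists, and so does the strict inequality for $E_*$. Convex sets with unit volume and $P_\vphi\le L$ have diameter bounded by some $R_1$. On these sets $\F_A=\F_\infty$ as soon as $A\ge\sup_{B_{R_1}}G$. For such $A$,
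\begin{equation}\label{eq:final}
\F_A(E_*)<L-1,\qquad\F_A(E)\ge L\quad\text{for every convex }E\text{ with }|E|=1 .
\end{equation}
Together with Lemma~\ref{lm:density}(ii), this proves the first assertion.

\smallskip\noindent
\textbf{Step 3.} (The Minkowski perimeter) By approximation we may take $E_*$ smooth in \eqref{eq:final}. Then $\Per_r^K(E_*)\to P_\vphi(E_*)$ as $r\to0$.

Let $E$ be a convex body of unit volume, and set $E_r:=\{w:w+rK\subset E\}$. For convex bodies $F$ we have $|F+rK|\ge|F|+rP_\vphi(F)$. Since $E_r+rK\subset E$, it follows that
\[
\Per_r^K(E)=\frac{|E+rK|-|E_r|}{2r}\ge\frac{P_\vphi(E)+P_\vphi(E_r)}2 .
\]
If $\Per_r^K(E)\le L$, then $P_\vphi(E)\le2L$, and so $E$ contains a translate of $cK$ for some $c>0$ independent of $E$ and $r$. For $r<c$ the set $E_r$ then contains a translate of $(1-r/c)E$, which gives $\Per_r^K(E)\ge P_\vphi(E)-Cr$. Hence a positive gap survives in \eqref{eq:final} for small $r$.
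\end{proof}

\subsection{Disconnected crystals}
The idea is to let the parameter $t$ of Proposition~\ref{pr:gap2} vary slowly along one of the coordinates $y$. A connected minimiser has bounded diameter, and so it sees essentially one value of $t$. Two distant components can use both $t_+$ and $t_-$.

\begin{proof}[Proof of Theorem~\ref{th:almgren}]
Let $\lambda$, $t_\pm$, $\pi_\pm$ and $\beta$ be given by Proposition~\ref{pr:gap2}, and let $\beta'<\beta$ be the left-hand side of \eqref{eq:gap2}. Write $\frac12(\pi_++\pi_-)=\sum\alpha_l[v_l]$, and set $t_l:=t_\pm$ according to whether the $l$-th term comes from $\pi_+$ or $\pi_-$. Choose $n$ with $n\beta'+\Theta<n\beta-4$.

\smallskip\noindent
\textbf{Step 1.} (The problem with frozen parameter) Define
\[
g_0(x,t):=\sum_{i=1}^nV_\lambda(x^i,t),\qquad\J(u):=\inf_{t\in\R}\int g_0(x,t)u\,dx+\eta\sum_{i=1}^nI(u^i).
\]
The function $g_0$ is convex and $2n$-Lipschitz in $t$, and it satisfies
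\begin{equation}\label{eq:g0}
\lambda\big(|x|^2\vee n|t|\big)\le g_0(x,t)\le|x|^2+2n|t| .
\end{equation}
Hence $\J(u)\ge\lambda\int|x|^2u$. Moreover $\J$ is lower semicontinuous by Fatou's lemma, because almost optimal values of $t$ stay bounded on its sublevel sets. By Lemma~\ref{lm:chain}, condition \eqref{eq:b} holds with $b=n\beta$.

We apply Theorem~\ref{th:real} to $\sum\alpha_l[v_l^{\otimes n}]$, with $\e<1$ small. We denote the resulting norm by $\vphi_0$ and set $G_0(z):=H(\tau)+\eta\sum_i|x^i|^4$. By (a), for every $E$ of unit volume and every $t\in\R$,
\begin{equation}\label{eq:frozen}
P_{\vphi_0}(E)+\int_E\int_EG_0(z-z')\,dz'dz+\int_Eg_0(x,t)\,dz\ge c_0+n\beta-1=:L .
\end{equation}

\smallskip\noindent
\textbf{Step 2.} (A disconnected competitor) For $s\in(0,1]$ let $g_s(z):=g_0(x,sy_1)$. Translate the sets $E_l$ in the direction $y_2$ so that their projections on that axis are at positive distance from one another. Then translate each $E_l$ by $t_l/s$ in the direction $y_1$, and call $E^s$ the union. On its $l$-th piece we have $sy_1=t_l+O(s)$. If $\e$ is small enough, (b) and Lemma~\ref{lm:chain} show that the energy $\F_\infty(E^s)$, for the data $(\vphi_0,G_0,g_s)$, is at most
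\[
c_0+n\beta'+\Theta+1+O(s)\le L-2+O(s).
\]

\smallskip\noindent
\textbf{Step 3.} (Conclusion) By \eqref{eq:g0}, the functions $g_s$, $G_0$ and all their regularisations are $p$-doubling, with $p$ independent of $s$. Fix $\kappa$ such that $\kappa^{-1}|\cdot|\le\vphi_0\le2\vphi_0\le\kappa|\cdot|$, and let $R=R(N,\kappa,p,L)$ be given by Lemma~\ref{lm:density}.

We first fix $s$ so small that $2nsR<1$ and the energy of $E^s$ is less than $L-1$. We then choose regularisations $g$ of $g_s$ and $G$ of $G_0$, and a smooth elliptic norm $\vphi$ with $\vphi_0\le\vphi\le2\vphi_0$, so that $\F_\infty(E^s)<L-1$ still holds for the new data. Finally, we set $A_0:=\sup_{B_R}G$.

Let $A\ge A_0$. By Lemma~\ref{lm:density}, minimisers of $\F_A$ exist and have compact support. Any minimiser $E$ satisfies $\F_A(E)<L-1$. Suppose that its support is connected. Then its diameter is at most $R$, so that $\F_A(E)=\F_\infty(E)$. Moreover there is $t\in\R$ such that $|sy_1-t|\le sR$ on $E$. By \eqref{eq:frozen},
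\[
\F_A(E)\ge L-2nsR>L-1 ,
\]
which is a contradiction. The support of $E$ is therefore the union of two disjoint nonempty compact sets, and each of them carries a part of $E$ of positive measure.
\end{proof}

\end{document}
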